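# Radon minimal self-joinings for all abelian groups and all powers, and three problems of Danilenko

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We consider continuous actions on the non-compact locally compact Cantor space that preserve an infinite Radon measure. A *Radon joining* of such systems is an invariant Radon measure on their product whose marginals have the same null sets as the given measures. The marginals need not be σ-finite.

Following Danilenko [D], an action has *Radon MSJ* if its nonsingular centralizer consists of its own elements and its ergodic Radon self-joinings are products of graph measures. Two systems are *Radon disjoint* if the product measure is, up to scaling, their only ergodic Radon joining. We call them *strongly disjoint* if the product measure is, up to scaling, the only invariant Radon measure with absolutely continuous marginals, ergodic or not.

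### Previous results

Janvresse, Roy and de la Rue [JRR1] classified the ergodic Radon measures for the Cartesian powers of the infinite Chacon transformation of [AFS]. They also showed that it has no proper factor on which the invariant measure is σ-finite.

Danilenko [D, Theorem 6.1] constructed Chacon-like transformations $R^\omega$, $\omega\in\{0,1\}^{\mathbb N}$, which are totally ergodic and have Radon MSJ. He showed that $R^\omega$ and $R^{\omega'}$ are Radon disjoint when $\omega$ and $\omega'$ differ infinitely often. These systems have non-ergodic Radon self-joinings made of singular "quasi-graph" measures.

The strongest result I know is for the nearly finite Chacon transformation [JRR2]. It has a conull set $X_\infty$ such that every ergodic $T^{\times d}$-invariant Radon measure carried by $X_\infty^d$ is a product of graph measures of powers of $T$. Hence all its Radon self-joinings are countable sums of such products. That theorem concerns the diagonal action of a single transformation, which is not of zero type.

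Zero type examples, due to Ryzhikov (see [PR]), are known for the narrower class of joinings with σ-finite marginals. That class excludes the product measure.

### New results

Let $G$ be a countably infinite abelian group. A *pattern* is a tuple $\alpha=(\alpha_1,\dots,\alpha_d)$ of homomorphisms $\Gamma\to G$ of one of two kinds:

* *diagonal*: $\Gamma=G$ and every $\alpha_i$ is the identity;
* *cyclic*: $\Gamma=\mathbb Z$ and $\alpha_i(k)=kg_i$, where each $g_i$ has infinite order and each $g_i-g_j$ is zero or has infinite order.

Let $(X^\omega,\mu^\omega,T^\omega)_{\omega\in\Omega}$ be a family of $G$-actions. Given $\omega_1,\dots,\omega_d\in\Omega$ and a pattern, let $\Gamma$ act on $Z=\prod_iX^{\omega_i}$ by $\gamma z=(T^{\omega_i}_{\alpha_i\gamma}z_i)_i$.

A *standard measure* on $Z$ is a product $\bigotimes_{I\in P}\mu_I$. Here $P$ is a partition of $\{1,\dots,d\}$ with $(\omega_i,\alpha_i)$ constant on each block, and $\mu_I$ is the image of the corresponding $\mu^\omega$ under a map $x\mapsto(T^\omega_{s_i}x)_{i\in I}$ with $s_i\in G$. There are countably many standard measures, and they are invariant and Radon.

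Each $z\in Z$ determines a standard measure $\beta_z$. Its partition $P(z)$ puts $i,j$ together when $(\omega_i,\alpha_i)=(\omega_j,\alpha_j)$ and $z_i,z_j$ lie in one $G$-orbit. On each block the $s_i$ are chosen so that $z_j=T_{s_j-s_i}z_i$.

**Theorem A.** *Every countably infinite abelian group $G$ has a family $(X^\omega,\mu^\omega,T^\omega)_{\omega\in\Omega}$, of cardinality continuum, of free minimal $(C,F)$-actions with the following properties. The measure $\mu^\omega$ is infinite and is the unique invariant Radon measure up to scaling. There are invariant conull Borel sets $X^\omega_*$ such that, for every pattern and all $\omega_1,\dots,\omega_d$, with $Z_*=\prod_iX_*^{\omega_i}$:*

1. *Every point $z\in Z_*$ equidistributes. That is, for compact open $A,B\subset Z$ with $\beta_z(B)>0$,*
$$\frac{\#\{\gamma\in\Gamma_n(z):\gamma z\in A\}}{\#\{\gamma\in\Gamma_n(z):\gamma z\in B\}}\longrightarrow\frac{\beta_z(A)}{\beta_z(B)}.$$
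*The finite sets $\Gamma_n(z)\uparrow\Gamma$ are defined in §2. They are intervals if $G=\mathbb Z$.*
2. *Every $\Gamma$-invariant Radon measure carried by $Z_*$ is a countable sum of multiples of standard measures. This applies in particular when the marginals are absolutely continuous. Standard measures are ergodic and conservative.*
3. *Each $T^\omega$ has zero type: $\mu^\omega(A\cap T^\omega_gB)\to0$ as $g\to\infty$ for all $A,B$ of finite measure.*
4. *If $G$ is a torsion group, then $X_*^\omega=X^\omega$. So (1) holds for all points and (2) for all invariant Radon measures.*

**Corollary.** *The actions $T^\omega$ have Radon MSJ and are pairwise strongly disjoint. If $G$ is torsion-free, the individual transformations $T^\omega_g$ ($\omega\in\Omega$, $g\ne0$) are ergodic and pairwise strongly disjoint, and the nonsingular centralizer of $T_g^\omega$ is $\{T^\omega_h:h\in G\}$.*

For $G=\mathbb Z$, Theorem A classifies the Radon joinings of every product
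$$(T^{\omega_1})^{k_1}\times\dots\times(T^{\omega_d})^{k_d},\qquad k_i\neq0 .$$
This is the Radon analogue of minimal self-joinings in Rudolph's original sense [R]. The property obtained in [JRR2] is the case of (2) with $G=\mathbb Z$, a single $\omega$, and all $k_i=1$. Theorem A adds arbitrary powers, a strongly disjoint continuum, equidistribution of every point of $Z_*$, zero type, and all abelian groups. For $\mathbb Z$, no example can dispense with the exceptional null set (Proposition 3).

We also answer the three open problems in [D, §7].

**Theorem B.**

1. *If $\omega,\omega'$ differ infinitely often, the Radon disjoint transformations $R^\omega,R^{\omega'}$ have a non-ergodic Radon joining.*
2. *The infinite Chacon transformation, and every $R^\omega$, has no nontrivial proper invariant sub-σ-algebra admitting an equivalent σ-finite invariant measure.*
3. *There is an infinite measure $(C,F)$-transformation $T$ that has such a sub-σ-algebra, although $\mu\times\mu$ is ergodic and every other ergodic $T\times T$-invariant Radon measure is, up to scaling, a quasi-graph measure.*

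By B(1), the strong disjointness in the Corollary fails throughout Danilenko's family. Factors of the infinite Chacon transformation with no equivalent σ-finite invariant measure are not treated here.

The use of randomness goes back to Ornstein [O] and Rudolph [R]. Crossings are taken from [JRR1]. The use of Chacon's extra spacer in §§6–7 descends from [dJ], [JRR1] and [D].

## 2. (C,F)-actions and crossings

Write $kF=F+\dots+F$ ($k$ terms). Let $\{0\}=F_0\subset F_1\subset\cdots$ be finite symmetric sets with union $G$. Let $C_n$ be finite sets with $|C_n|\ge2$ and $2F_{n-1}+C_n\subset F_n$, such that the translates $F_{n-1}+c$, $c\in C_n$, are disjoint.

Put $X_n=F_n\times C_{n+1}\times C_{n+2}\times\cdots$. A point $x\in X_n$ has a *position* $p_n(x)\in F_n$ and *digits* $c_j(x)$, $j>n$. Embed $X_{n-1}$ in $X_n$ by $p_n=p_{n-1}+c_n$, and let $X=\bigcup X_n$. The map $T_g$ adds $g$ to $p_n$ for large $n$. Write $[a]_n=\{x\in X_n:p_n(x)=a\}$.

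We use the following standard facts [D, §3.1]. The action is continuous, free and minimal. Up to scaling it has a unique invariant Radon measure, given by $\mu([a]_n)=(|C_1|\cdots|C_n|)^{-1}$, and $\mu$ is ergodic. A compact open set is a finite union of sets $[a]_n$ for every large $n$. Two points lie in one orbit exactly when their digits eventually agree. If $x,T_gx\in X_m$, then
$$g=p_m(T_gx)-p_m(x)+\sum_{j>m}\big(c_j(T_gx)-c_j(x)\big).\tag{2.1}$$

**Lemma 1.** *Suppose $c-c'\notin4F_{n-1}$ for all $n$ and all distinct $c,c'\in C_n$. If $g\in2F_m$ and $x,T_gx\in X_m$, then $p_m(T_gx)=p_m(x)+g$.*

*Proof.* If $n>m$ were the last place where the digits differ, (2.1) at level $n-1$ would give $c_n(T_gx)-c_n(x)\in4F_{n-1}$. So all digits beyond $m$ agree. ∎

Now take $d$ such actions, with common sets $F_n$ and digit sets $C^i_n$, and a pattern $\alpha$. Let $Z_n=\prod_iX^i_n$. An *$n$-box* is a set $\prod_i[a_i]_n$. For $z\in Z_n$ put
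$$\Gamma_n(z)=\{\gamma:\ p_n(z_i)+\alpha_i\gamma\in F_n\text{ for all }i\},\qquad \eta_n^z=\sum_{\gamma\in\Gamma_n(z)}\delta_{\gamma z}.$$
The sets $\Gamma_n(z)$ are finite and increase to $\Gamma$. If $z\in Z_{n-1}$, $Q=\prod_i[a_i]_{n-1}$ and $u_i=p_{n-1}(z_i)-a_i\in2F_{n-1}$, then
$$\eta^z_n(Q)=\#\{\gamma:\ c_n(z_i)+u_i+\alpha_i\gamma\in C_n^i\text{ for all }i\}.\tag{2.2}$$

The *$n$-crossings* $\Gamma_n(z)z$ partition $Z_n$ into finite pieces of orbits. Let $\lambda$ be an invariant Radon measure, $A\subset Z_m$ and $n\ge m$. By invariance, the conditional measures of $\lambda$ on crossings are uniform. So $\eta_n^z(A)/\eta_n^z(Z_m)$ is the conditional expectation of $1_A$ on $(Z_m,\lambda)$ given the $n$-crossing of $z$. In particular,
$$\lambda(A)=\int_{Z_m}\frac{\eta^z_n(A)}{\eta_n^z(Z_m)}\,d\lambda(z).\tag{2.3}$$

## 3. The digit sets

**Lemma 2.** *Let $F\ni0$ be a finite symmetric subset of $G$, let $0<\varepsilon<1$, and let $\mathcal P$ be a finite set of patterns. There are finite sets $D^t\subset C^t\subset G$, $t\in\{0,1\}$, with $|C^t|\ge2$, such that:*

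* (a) *$c-c'\notin4F$ for distinct $c,c'\in C^t$;*
* (b) *$|D^t|\ge(1-\varepsilon)|C^t|$, and $D^t=C^t$ if $G$ is torsion;*
* (c) *$|C^t\cap(C^t+g)|\le\varepsilon|C^t|$ for all $g\neq0$;*
* (d) *if $\alpha\in\mathcal P$, $c_i\in D^{t_i}$, and the triples $(t_i,\alpha_i,c_i)$, $1\le i\le d$, are distinct, then there is $M>0$ such that for all $u\in(2F)^d$,*
$$e^{-\varepsilon}M\le\#\{\gamma:\ c_i+u_i+\alpha_i\gamma\in C^{t_i}\text{ for all }i\}\le e^{\varepsilon}M .$$

*Proof.* We use a large parameter $N$. All constants are independent of $N$.

**Geometry.** If $G$ is torsion, let $E$ be the finite subgroup generated by $F$. Let $H=\Phi=\Phi^\circ$ be a finite subgroup containing $E$, of order $N$. This order can be arbitrarily large.

Otherwise let $E=4F$. Fix a finitely generated infinite subgroup $H=\mathbb Z^r\times\Delta$, with $\Delta$ finite, that contains $F$ and the images of the cyclic patterns in $\mathcal P$. Fix $\delta\in(0,1)$ with $(1-\delta)^r>1-\varepsilon/3$, and define subsets of $H$ by
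$$\Phi=[-N,N]^r\times\Delta,\qquad \Phi^\circ=[-(1-\delta)N,(1-\delta)N]^r\times\Delta .$$

For $\alpha\in\mathcal P$ and $v\in H^d$ let $W(v)=\{\gamma: v_i+\alpha_i\gamma\in\Phi\text{ for all }i\}$. There is $\kappa>0$ such that, uniformly in $c\in(\Phi^\circ)^d$ and $u\in(2F)^d$,
$$|W(c)|\ge\kappa N,\qquad |W(c+u)|=(1+o(1))|W(c)|.\tag{3.1}$$
To see this, consider three cases.

* In the torsion case both sets equal $H$.
* For a diagonal pattern in the other case, $W(c)$ is the product of $\Delta$ and $r$ integer intervals, each containing the integers of $[-\delta N,\delta N]$. Adding $u$ moves their endpoints by $O(1)$.
* For a cyclic pattern, $W(c)$ is defined by the inequalities $|c_{il}+kg_{il}|\le N$, where $l$ indexes the coordinates of $\mathbb Z^r$. Those with $g_{il}=0$ hold automatically, also after adding $u$. The others define a bounded interval of length at least $\kappa N$, whose endpoints move by $O(1)$.

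**Random choice.** Fix $0<p<\varepsilon/3$ with $(1-p)^{|3E|}>1-\varepsilon/3$. Let $\xi^t(h)$, for $t\in\{0,1\}$ and $h\in H$, be independent Bernoulli variables of mean $p$. Let $\chi^t(h)$ be the indicator that $\xi^t(h)=1$ and $\xi^t$ vanishes on the rest of $h+E$. Define $\tilde\chi^t(h)$ in the same way with $3E$ in place of $E$. Their means $\rho$ and $\tilde\rho$ satisfy $p\ge\rho\ge\tilde\rho>(1-\varepsilon/3)p$. Set
$$C^t=\{h\in\Phi:\chi^t(h)=1\},\qquad D^t=\{h\in\Phi^\circ:\tilde\chi^t(h)=1\}.$$
Then (a) holds. In the torsion case $3E=E$, so $D^t=C^t$.

Consider the sums
$$\sum_{h\in\Phi}\chi^t(h),\qquad \sum_{h\in\Phi^\circ}\tilde\chi^t(h),\qquad \sum_{h\in\Phi}\chi^t(h)\chi^t(h-g),\qquad \sum_{\gamma\in W(c+u)}\prod_i\chi^{t_i}(c_i+u_i+\alpha_i\gamma),$$
for all $t,t_i$, all $g\in(\Phi-\Phi)\setminus\{0\}$, $\alpha\in\mathcal P$, $c\in(\Phi^\circ)^d$ and $u\in(2F)^d$. The number of these sums is polynomial in $N$. In each of them the number $q$ of terms is at least a constant times $N$.

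There is a constant $L$ such that each sum depends on at most $Lq$ of the variables $\xi$ and changes by at most $L$ when one variable changes. The second fact uses the injectivity of the $\alpha_i$. By McDiarmid's inequality [M], the sum differs from its mean by more than $s$ with probability at most $2\exp(-2s^2/(L^3q))$. Take $s=qN^{-1/4}$ and apply a union bound. For large $N$ we obtain a realization in which every sum is within $qN^{-1/4}$ of its mean.

The first two means are $\rho|\Phi|$ and $\tilde\rho|\Phi^\circ|$. This gives (b) and $|C^t|\ge2$. The third mean is at most $p^2|\Phi|\le\frac12\varepsilon\rho|\Phi|$, which gives (c).

For the fourth, fix a deterministic $c$ such that $c_i-c_j\notin3E$ whenever $i\ne j$ and $(t_i,\alpha_i)=(t_j,\alpha_j)$. Every tuple in (d) has this property, by the definition of $D^t$. The factors in the term indexed by $\gamma$ are independent unless, for some $i\neq j$ with $t_i=t_j$,
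$$c_i-c_j+u_i-u_j+(\alpha_i-\alpha_j)\gamma\in2E .$$
If $\alpha_i=\alpha_j$ this is impossible, because $u_i-u_j\in E$. Otherwise $\alpha_i-\alpha_j$ is injective, and it happens for at most $|2E|$ values of $\gamma$. The mean is therefore $\rho^d|W(c+u)|+O(1)$. By (3.1), (d) holds for large $N$ with $M=\rho^d|W(c)|$. ∎

## 4. Proof of Theorem A

### Construction

Let $\mathcal P_n$ be finite sets increasing to the countable set of all patterns. Given $F_{n-1}$, apply Lemma 2 with $F=F_{n-1}$, $\mathcal P=\mathcal P_n$ and $\varepsilon_n=2^{-n}|F_{n-1}|^{-2}$. This gives $D_n^t\subset C_n^t$.

Choose a finite symmetric $F_n$ containing $F_{n-1}$, both sets $2F_{n-1}+C_n^t$, and the $n$-th element of $G$ in a fixed enumeration. Require also $|F_n|\ge n\prod_{j\le n}\max_t|C^t_j|$. If $G=\mathbb Z$, take $F_n$ to be an interval.

Let $\Omega\subset\{0,1\}^{\mathbb N}$ be a set of cardinality continuum, any two of whose members differ infinitely often. Let $T^\omega$ be the action with digit sets $C_n^{\omega(n)}$. Its measure is infinite, since $\mu^\omega(X^\omega_n)\ge n$. Put
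$$X^\omega_*=\{x:\ c_n(x)\in D_n^{\omega(n)}\text{ for all large }n\}.$$
This set is invariant, and it is conull by (b) and Borel–Cantelli. If $G$ is torsion it equals $X^\omega$, which proves (4).

### Proof of (1)

Write $\eta\approx_{k,\varepsilon}\eta'$ if there is $M>0$ with $e^{-\varepsilon}M\eta'(Q)\le\eta(Q)\le e^\varepsilon M\eta'(Q)$ for every $k$-box $Q$. This relation passes to lower levels. The errors add under chaining and under products of measures.

Fix $z\in Z_*$. Take $k$ so large that $z\in Z_k$ and, for all $n>k$:

* $c_n(z_i)\in D_n^{\omega_i(n)}$ for all $i$;
* $\mathcal P_n$ contains all subtuples of $\alpha$ and all diagonal patterns of length at most $d$;
* $c_n(z_i)=c_n(z_j)$ whenever $i,j$ are in one block of $P(z)$.

For $I\subset\{1,\dots,d\}$ let $\zeta_n^I$ be the measure $\eta_n$ of the point $(z_i)_{i\in I}$ for the *diagonal* $G$-action. It gives the box $\prod_{i\in I}[a_i]_n$ mass $1$ if $p_n(z_i)-a_i$ is independent of $i\in I$, and mass $0$ otherwise.

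Let $n>k$. Let $P_n$ be the partition of the indices according to the triple $(\omega_i(n),\alpha_i,c_n(z_i))$, and consider the count (2.2). If $u_i\ne u_j$ for some $i,j$ in one block, the count is zero by (a), because $u_i-u_j\in4F_{n-1}$. Otherwise the conditions within each block coincide, and we can keep one index per block and apply (d). Hence
$$\eta_n^z\approx_{n-1,\varepsilon_n}\bigotimes_{I\in P_n}\zeta^I_{n-1}.$$

The same argument applies to each $\zeta_{n-1}^I$, with the diagonal pattern. Continuing down to level $k$, with at most $d$ factors at each step, gives
$$\eta_n^z\approx_{k,\,d2^{-k}}\bigotimes_{I\in P_{k,n}}\zeta_k^I .$$
Here $i,j$ are in one block of $P_{k,n}$ when $\alpha_i=\alpha_j$ and $(\omega_i(l),c_l(z_i))=(\omega_j(l),c_l(z_j))$ for all $k<l\le n$. Distinct members of $\Omega$ differ infinitely often, and so do the digits of points in distinct orbits. Therefore $P_{k,n}=P(z)$ for all large $n$.

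For $I\in P(z)$, the factor $\mu_I$ of $\beta_z$ is given by $s_i=p_k(z_i)$. By Lemma 1, the set $\{x:T_{s_i}x\in[a_i]_k\text{ for all }i\in I\}$ is empty unless $s_i-a_i$ is independent of $i$. In that case its measure is $\mu([0]_k)$. So $\mu_I$ is proportional to $\zeta^I_k$ on $k$-boxes, and
$$\eta_n^z\approx_{k,\,d2^{-k}}\beta_z\qquad\text{for all large }n .$$
For large $k$ the sets $A,B$ are unions of $k$-boxes. Letting $n\to\infty$ and then $k\to\infty$ proves (1).

### Proof of (2)

The sets $Z_\beta=\{z\in Z_*:\beta_z=\beta\}$ form a countable partition of $Z_*$ into invariant Borel sets. Let $\lambda$ be an invariant Radon measure carried by $Z_\beta$. Take any $m$ with $\beta(Z_m)>0$ and any compact open $A\subset Z_m$. By (2.3), (1) and bounded convergence,
$$\lambda(A)=\lambda(Z_m)\,\beta(A)/\beta(Z_m).$$
So $\lambda$ is a multiple of $\beta$. Restricting a general $\lambda$ to the sets $Z_\beta$ gives the decomposition. A measure with absolutely continuous marginals is carried by $Z_*$ because each $X_*^\omega$ is conull.

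Each standard $\beta$ is carried by $Z_\beta$, since orbits are countable and the $\mu^\omega$ are non-atomic. Its restriction to an invariant set is therefore a multiple of $\beta$. So $\beta$ is ergodic. Being non-atomic, it is conservative.

### Proof of (3)

Let $g\in2F_n\setminus2F_{n-1}$ and $x,T_gx\in X_{n-1}$. Write $p_n(x)=a+c$ and $p_n(T_gx)=a'+c'$, with $a,a'\in F_{n-1}$ and $c,c'\in C_n$. By Lemma 1, $c'-c=g+a-a'$, which is nonzero. By (c), each pair $(a,a')$ allows at most $\varepsilon_n|C_n|$ values of $c$. Hence
$$\mu(X_{n-1}\cap T_{-g}X_{n-1})\le|F_{n-1}|^2\varepsilon_n|C_n|\,\mu([0]_n)\le2^{-n}.$$
So $\mu(X_m\cap T_gX_m)\to0$ for every $m$, and (3) follows by approximation. ∎

*Proof of the Corollary.* If $d=2$ and $(\omega_1,\alpha_1)\ne(\omega_2,\alpha_2)$, the only standard measure is the product. This gives both disjointness statements. The case $d=1$ gives ergodicity.

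Let $U$ be invertible and nonsingular, commuting with the action or with an element $T_g$ of infinite order. The image of $\mu$ under $x\mapsto(x,Ux)$ is an ergodic invariant Radon measure with absolutely continuous marginals. It is singular to $\mu\times\mu$, so by (2) it is carried by the graph of some $T_h$. Thus $U=T_h$ almost everywhere. Together with (2), this gives Radon MSJ. ∎

The next observation uses a classical argument on half-orbits in non-compact spaces.

**Proposition 3.** *Let $T$ be a minimal homeomorphism of the non-compact locally compact Cantor space. Then the counting measure on some $T\times T$-orbit is Radon. So the conclusion of A(4) cannot hold for $\mathbb Z$.*

*Proof.* Let $K\neq\emptyset$ be compact and open. Suppose every point of $K$ returns to $K$ in positive time. By compactness the first return times are bounded, so $K'=\bigcup_{n\ge0}T^nK$ is compact. Then $\bigcap_{n\geq0} T^nK'$ is a nonempty compact invariant set, contradicting minimality.

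Hence some $x$ has $T^nx\notin K$ for all $n\ge1$. Likewise some $y$ has $T^{-n}y\notin K$ for all $n\ge1$. Every compact set is covered by finitely many translates of $K$. So the orbit of $(x,y)$ meets each compact set finitely often. ∎

## 5. Proof of Theorem B(1)

The transformation $R^\omega$ of [D] is defined as follows. Let $h_0=1$ and $h_{n+1}=6h_n+1$, and let $F_n$ be the symmetric interval with $h_n$ elements. Then $C_{n+1}$ is $\{-h_n,0,h_n+1\}$ if $\omega(n)=1$, and $\{-h_n-1,0,h_n\}$ if $\omega(n)=0$. Primes will refer to $\omega'$. Put $\mathbf R=R^\omega\times R^{\omega'}$.

Define bijections $\sigma_j:C_j\to C_j'$, writing $h=h_{j-1}$. If $C_j=C_j'$, take the identity. Otherwise take
$$-h\mapsto0,\qquad 0\mapsto h,\qquad h+1\mapsto-h-1,$$
or its inverse. For the displayed map, $c'-c$ lies in $\{h,-2h-2\}$ for pairs $(c,c')$ on the graph, and in $\{2h,0,-1,-h-1\}$ for pairs off it. In every case we obtain:

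(∗) If $c'=\sigma_jc$ and $(e,e')\in C_j\times C_j'$, then $\delta=(e'-e)-(c'-c)$ satisfies $|\delta|\le4h+2$. Moreover, either $|\delta|\ge h$, or $\delta=0$ and $e'=\sigma_je$.

The maps $\sigma_j$ define a measure preserving bijection $\sigma:X_0\to X_0'$. Let $W$ be its graph and $\lambda_0$ the graph probability measure. The first projection shows that $\mathbf R^k:W\cap\mathbf R^{-k}W\to W$ preserves $\lambda_0$. So the translates of $\lambda_0$ agree on overlaps and define an invariant measure $\lambda$ on $\bigcup_k\mathbf R^kW$. Its marginals have the same null sets as $\mu$ and $\mu'$. It remains to show that $\lambda$ is Radon and not ergodic.

Let $z\in W$ have digits $(c_j,c_j')$. Suppose $\mathbf R^kz\in X_m\times X_m'$ has positions $f,f'$ and digits $(e_j,e_j')$, $j>m$. Define $\delta_j$ as in (∗). Applying (2.1) in both coordinates gives
$$\sum_{j>m}\delta_j=f-f'+\sum_{j\le m}(c_j'-c_j).$$
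If $J$ is the largest index with $\delta_J\ne0$, then
$$h_{J-1}\le(h_m-1)+\sum_{i=0}^{J-2}(4h_i+2)=(h_{J-1}-1)+(h_m-1)-\sum_{i=0}^{J-2}(h_i-1).$$
This is impossible if $J\ge m+2$, and also if $m=0$.

Thus $\delta_j=0$ and $e'_j=\sigma_je_j$ for $j\ge m+2$. Replacing these digits of $z$ by $(e_j,e_j')$ gives a point $\mathbf R^lz\in W$ with $|k-l|<h_{m+1}$. Therefore $\lambda(X_m\times X_m')\le2h_{m+1}$, and $\lambda$ is Radon.

The case $m=0$ shows that each function $c_j'-c_j$ is constant on the intersection of an orbit with $W$. When $C_j\neq C_j'$, it takes two values with positive $\lambda_0$-measure. So $\lambda$ is not ergodic. ∎

## 6. Proof of Theorem B(2)

We treat any $(C,F)$-transformation $T$ for which each $C_j$ is a translate of a set $\{0,a,a+b\}$ with $a,b>0$ and $|a-b|=1$.

Realize the sub-σ-algebra by a map $\pi:X\to Y$ to a standard Borel space, with $\pi T=S\pi$ and $S$ invertible. Let $\nu$ be a σ-finite $S$-invariant measure with the same null sets as $\pi_*\mu$, and suppose it is not a point mass. We must show that $\pi$ is injective on a conull set. Invariant null sets are discarded without comment.

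For $\mu(B)<\infty$ let $f_B=d\pi_*(\mu|_B)/d\nu$. Since both measures are invariant, $f_{T^kB}=f_B\circ S^{-k}$.

**Lemma 4.** *Let $B$ be compact open, $f=f_B$, and*
$$V=\{y:\ f(y)>0,\ \ f(Sy)+f(S^{-1}y)\le f(y)/10\}.$$
*Off a null set, any two points of $B\cap\pi^{-1}V$ with the same image lie in one $T$-orbit.*

*Proof.* Partition $V$ according to the size of $f$. It then suffices to treat
$$\Lambda=B\cap\pi^{-1}\big(V\cap\{t\le f<1.1t\}\big)$$
for a fixed $t>0$. Write $B$ as a union of sets $[\,\cdot\,]_m$, and let $\mathbb P$ be $\mu$ normalized on $B$. The variables $p_m,c_{m+1},c_{m+2},\dots$ are independent and uniform. For $j>m$, call $x\in B$ *$j$-stable* if all three points obtained from $x$ by varying $c_j$ lie in $\Lambda$.

*Step 1: if $x$ is $j$-stable, then $\pi x$ determines $c_j(x)$.* The digit $c_j$ splits $B$ into $B_0$, $T^aB_0$ and $T^{a+b}B_0$. Let $x_0$ be the variant of $x$ in $B_0$. Put
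$$U(k)=f_{B_0}(S^k\pi x_0),\qquad \varphi(k)=f(S^k\pi x_0)=U(k)+U(k-a)+U(k-a-b).$$
For $k\in\{0,a,a+b\}$, stability gives $t\le\varphi(k)<1.1t$ and $\varphi(k\pm1)\le0.11t$. Since $2a=a+b\pm1$ and $a-b=\pm1$,
$$U(a)\le\varphi(2a)\le0.11t,\qquad U(-b)\le\varphi(a-b)\le0.11t.$$
Hence $U(0)=\varphi(a)-U(a)-U(-b)\ge0.78t$.

If $x=T^kx_0$, this says that $f_{T^kB_0}(\pi x)=U(0)>f(\pi x)/2$. The three densities sum to $f$, so at most one of them can exceed $f/2$ at $\pi x$. This proves Step 1.

*Step 2: the last disagreement.* For $m<j\le N$, let $g_{j,N}(x)$ be the proportion of points outside $\Lambda$ among those obtained from $x$ by varying $c_j,\dots,c_N$. For $m<L\le N$ put
$$\Lambda_{L,N}=\{x\in\Lambda:\ g_{j,N}(x)<1/6\text{ for all }L\le j\le N\}.$$
We claim that points $x,x'\in\Lambda_{L,N}$ with $\pi x=\pi x'$ have the same digits at all places in $[L,N]$.

Otherwise let $j$ be the last place in $[L,N]$ where they differ. Replace their common block $(c_{j+1},\dots,c_N)$ by one uniformly random block. This applies the same power of $T$ to both points, so their images stay equal. Each new point fails to be $j$-stable with probability less than $3\cdot\frac16$. So for some block both are $j$-stable, contradicting Step 1.

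*Step 3: these sets are large.* Let $\varepsilon>0$. For large $L$ there is a set $\Lambda'$, depending only on $p_m,c_{m+1},\dots,c_{L-1}$, with $\mathbb P(\Lambda\triangle\Lambda')<\varepsilon$. For fixed $N$, the σ-algebras
$$\mathcal G_j=\sigma(p_m,\ c_l:\ m<l<j\text{ or }l>N),\qquad L\le j\le N,$$
increase with $j$. On $\Lambda'$ we have $g_{j,N}=\mathbb P(\Lambda'\setminus\Lambda\mid\mathcal G_j)$. Doob's maximal inequality gives $\mathbb P(\Lambda\setminus\Lambda_{L,N})\le7\varepsilon$ for every $N\ge L$.

We can therefore choose $L_1<L_2<\cdots$ with $\mathbb P(\Lambda\setminus\Lambda_{L_i,L_{i+1}})\le2^{-i}$. Almost every point of $\Lambda$ lies in $\Lambda_{L_i,L_{i+1}}$ for all large $i$. By Step 2, two such points with the same image have eventually equal digits. ∎

Since $S$ is ergodic and $\nu$ is not a point mass, there is a set $Y'$ of positive measure with $Y'\cap SY'=\emptyset$. Put $A=\pi^{-1}Y'$, so that $A\cap T^{\pm1}A=\emptyset$. Choose compact open sets $B_i$ with $\mu(B_i\triangle(A\cap X_i))<2^{-i}$, and let $V_i$ be the corresponding sets from Lemma 4. Then
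$$\mu\big((B_i\cap A)\setminus\pi^{-1}V_i\big)=\int_{Y'\setminus V_i}f_{B_i}\,d\nu\le10\big(\mu(TB_i\cap A)+\mu(T^{-1}B_i\cap A)\big)\le20\cdot2^{-i}.$$

So almost every point of $A$ lies in $B_i\cap\pi^{-1}V_i$ for all large $i$. By Lemma 4, off a null set, each fibre of $\pi$ in $A$ is contained in one orbit. The translates of $A$ are unions of fibres and cover $X$ modulo a null set, so the same holds on $X$.

In particular the fibres are countable, so $\nu$ is non-atomic. Being ergodic, $S$ is then aperiodic almost everywhere. Hence $\pi(T^kx)=\pi x$ forces $k=0$, and $\pi$ is injective on a conull set. ∎

## 7. Proof of Theorem B(3)

The quasi-graph measures of [D, Definition 3.3 and Theorem 3.2(iv)] are ergodic measures of the following form. On an $m$-box of positive measure they are proportional to a product $\bigotimes_{n>m}\theta_n$, where each $\theta_n$ is either uniform on the diagonal of $C_n^2$ or a point mass.

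### Construction

Define finite sets $A_1=\{1,2\}$ and
$$A_{k+1}=\{1,\dots,M_k\}^{A_k}\ \subset\ A_k'=\{1,\dots,M_k+1\}^{A_k}\ \subset\ \mathbb Z^{A_k}.$$
Take $M_k\ge2$ so large that $K=\prod_k|A'_k|/|A_{k+1}|<2$. We build $(X,\mu,T)$ with digit sets $C_n$ and $(Y,\nu,S)$ with digit sets $C_n'$, using the same intervals $F_n$.

For odd $n$, let $C_n=C'_n=\{0,a_n,2a_n+1\}$ with $a_n>10|F_{n-1}|$.

For $n=2k$, choose a vector $v_k\in\mathbb Z^{A_k}$ and put
$$w_k(e)=v_k(e)+\langle v_{k-1},e\rangle\quad(e\in A_k),\qquad C_n=w_k(A_k),\qquad C_n'=\{\langle v_k,y\rangle:y\in A_k'\}.$$
The term $\langle v_{k-1},e\rangle$ is omitted for $k=1$. Take the coordinates of $v_k$ to be $q,q^2,q^3,\dots$, with $q$ so large that in each of the following lists the entries are more than $10|F_{n-1}|$ apart:

* the numbers $\langle v_k,y\rangle$, $y\in A_k'$;
* the number $0$ and the differences $w_k(e')-w_k(e)$, $e\ne e'$.

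At each stage take $F_n\supset 3F_{n-1}+(C_n\cup C_n')$ large enough to make both measures infinite.

### The factor

Describe $x\in X_0$ by its odd digits and letters $e_k\in A_k$. Let $\pi x\in Y_0$ have the same odd digits and the letters
$$y_k=e_{k+1}+\mathbf 1_{e_k}\in A_k',$$
where $\mathbf 1_e$ is the basis vector of $\mathbb Z^{A_k}$ indexed by $e$. If $x$ and $\tilde x$ differ in finitely many digits, then
$$\sum_k\langle v_k,\tilde y_k-y_k\rangle=\sum_k\big(w_k(\tilde e_k)-w_k(e_k)\big).$$
By (2.1), $\pi T^lx=S^l\pi x$ whenever $x,T^lx\in X_0$. So $\pi$ extends equivariantly to $X=\bigcup_lT^lX_0$.

Let $\nu_i$ be the image under $\pi$ of $\mu$ restricted to $X_0\cap\{e_1=i\}$. Given $e_1$, the letters $y_1,\dots,y_k$ determine $e_2,\dots,e_{k+1}$. Comparing cylinders gives $\nu_i\le(K/2)\,\nu|_{Y_0}$. Hence $\pi_*\mu\ll\nu$. Since $\pi_*\mu$ is invariant and $\nu$ is ergodic, the two measures have the same null sets.

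Each $\nu_i$ has mass $1/2$, so its density is positive on a subset of $Y_0$ of measure at least $1/K>1/2$. As $\nu(Y_0)=1$, the measures $\nu_1,\nu_2$ are not mutually singular. So the factor does not determine $e_1$, and it is proper. It is nontrivial, and it carries the σ-finite invariant measure $\nu$.

### The invariant measures of $T\times T$

Let $z\in Z_{n-1}=X_{n-1}^2$ have $n$-th digits $(c,c')$. By (2.2), $\eta_n^z(Q)$ counts the pairs $(b,b')\in C_n^2$ with
$$(b'-b)-(c'-c)=u_2-u_1.$$
Since $|u_2-u_1|<2|F_{n-1}|$, there are three cases.

1. If $c=c'$, only diagonal pairs contribute, and $\eta_n^z=|C_n|\eta^z_{n-1}$ on $(n-1)$-boxes.
2. If $c\ne c'$, and either $n$ is even or $|c'-c|=2a_n+1$, only $(c,c')$ contributes. Then $\eta_n^z=\eta^z_{n-1}$ on $(n-1)$-boxes.
3. If $n$ is odd and $|c'-c|\in\{a_n,a_n+1\}$, call $n$ a *twist*. Two pairs can contribute. For some $s=\pm1$ we have $\eta^z_n(A)=\eta^z_{n-1}(A)+\eta^z_{n-1}((\mathrm{Id}\times T^s)A)$, provided both sets are unions of $(n-1)$-boxes.

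Let $\lambda$ be an ergodic invariant Radon measure. Apply reverse martingale convergence to the conditional expectations of §2. For $\lambda$-almost every $z$ it gives
$$\eta^z_n(A)/\eta_n^z(B)\to\lambda(A)/\lambda(B)$$
for all compact open $A,B$ with $\lambda(B)>0$. Having infinitely many twists is an invariant property, so it holds almost everywhere or almost nowhere.

*Finitely many twists.* Fix such a generic $z$. Take $m$ beyond its last twist, with $z\in Z_m$ and $\lambda(Z_m)>0$. By cases 1 and 2, $\lambda$ is proportional to $\eta_k^z$ on $k$-boxes for every $k\ge m$. So on the $m$-box of $z$ the digit pairs are independent, uniform on the diagonal in case 1, and equal to those of $z$ in case 2. Thus $\lambda$ is a quasi-graph measure.

*Infinitely many twists.* Pass to the limit in case 3 along twists with the same $s$. This shows that $\lambda+\lambda\circ(\mathrm{Id}\times T^s)$ is proportional to $\lambda$. Hence $\lambda\circ(\mathrm{Id}\times T)=\kappa\lambda$ for some $\kappa>0$.

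Suppose $\kappa>1$. Then for every $m$,
$$\sum_{l\ge0}\lambda(T^lX_m\times X_m)=\sum_{l\ge0}\lambda(X_m\times T^{-l}X_m)<\infty .$$
So for almost every $z$, the backward orbit of $z_1$ and the forward orbit of $z_2$ meet each $X_m$ finitely often. The digits of $z_1$ are then eventually minimal, and those of $z_2$ eventually maximal. This leaves only finitely many twists, a contradiction. The case $\kappa<1$ is symmetric.

Thus $\lambda$ is invariant under $\mathrm{Id}\times T$ and $T\times\mathrm{Id}$. By uniqueness of the invariant Radon measure of $T$, it is a multiple of $\mu\times\mu$.

Finally, $(\mu\times\mu)$-almost every point has infinitely many twists. So almost all ergodic components of $\mu\times\mu$, which are Radon, are multiples of $\mu\times\mu$. Hence $\mu\times\mu$ is ergodic. ∎

The infinite Chacon transformation also has only quasi-graph measures and $\mu\times\mu$ as ergodic Radon measures on its square [D, Theorem 5.3]. So B(2) and B(3) show that, under the hypothesis of Danilenko's third problem, both outcomes occur.
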